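# A one-page proof of the Feng–Wu error bound for Huber regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Wu proved an exponential-type error bound for nonparametric Huber regression when the response has only a finite moment of order $1+\epsilon$. Their proof combines a comparison theorem, a relaxed Bernstein condition, a uniform ratio inequality and an error decomposition. We replace these by one inequality between real numbers, followed by Markov's inequality on a net. The proof is self-contained and covers every $\epsilon>0$ and every admissible scale parameter. It also gives a stronger bound, with explicit constants and a faster rate of convergence.

## 1. The theorem and previous work

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)$ with values in $\mathcal X\times\mathbb R$. Write

$$f^\star(X)=\mathbb E[Y\mid X],\qquad D(f)=\mathbb E\big(f(X)-f^\star(X)\big)^2 .$$

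The Huber loss with scale $\sigma$ is

$$\ell(t)=\ell_\sigma(t)=\begin{cases}t^2,&|t|\le\sigma,\\ 2\sigma|t|-\sigma^2,&|t|>\sigma.\end{cases}$$

The Huber estimator $\hat f$ is a minimizer of $L_n(f)=\sum_{i=1}^n\ell(Y_i-f(X_i))$ over a class $\mathcal H$ of measurable functions. Let $\mathcal N(\mathcal H,\eta)$ be the least number of sup-norm balls of radius $\eta$, centred in $\mathcal H$, that cover $\mathcal H$. We make the assumptions of [1].

* **(A1)** $\mathbb E|Y|^{1+\epsilon}<\infty$ for some $\epsilon>0$.
* **(A2)** For some $c,q>0$, we have $\log\mathcal N(\mathcal H,\eta)\le c\eta^{-q}$ for all $\eta>0$.
* **(A3)** The function $f^\star$ and all members of $\mathcal H$ are bounded in absolute value by $M$, and $\sigma>K:=\max\{2M,1\}$.

In [1], $\mathcal H$ is also a compact set of continuous functions on a compact subset of $\mathbb R^d$. This ensures that $\hat f$ and $f_{\mathcal H}\in\arg\min_{\mathcal H}D$ exist, and we need it for nothing else. Put

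$$V=\begin{cases}\sigma,&0<\epsilon\le1,\\ \sigma^{2\epsilon/(1+\epsilon)},&\epsilon>1,\end{cases}$$

and note that $V\ge\sigma$. With this notation, the two cases of the main theorem of [1] become one formula.

**Theorem A** (Feng and Wu [1, Section 5]). *Assume (A1)–(A3) and let $0<\delta<1$. With probability at least $1-\delta$,*

$$D(\hat f)\le C\big(D(f_{\mathcal H})+\log(2/\delta)\,\Psi\big),\qquad \Psi=\sigma^{-\epsilon}+\Big(\frac{\sigma^qV}{n}\Big)^{1/(q+1)}.$$

As in the proof in [1], the constant $C$ may depend on $M$, $\epsilon$, $\mathbb E|Y|^{1+\epsilon}$, $c$ and $q$, but not on $n$, $\sigma$ or $\delta$.

The original proof is the only previous proof of Theorem A that I know. Later work reduces the bias term from $\sigma^{-\epsilon}$ to $\sigma^{-2\epsilon}$ under stronger moment assumptions:

* Fan, Gu and Zhou [2] treat ReLU networks by peeling and truncation. They assume a uniformly bounded conditional moment of order at least two.
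* Ding, Li and Xue [3] extend this to infinite variance using new Dudley-type maximal inequalities. They also assume a uniformly bounded conditional moment.
* Feng and Wu [4] treat kernel methods, assuming that $\mathbb E[|Y|^{1+\epsilon}\mid X]$ is square integrable.

These results do not contain Theorem A, which assumes only the unconditional moment (A1).

## 2. What is new

The main contribution is the short proof in Section 3. It establishes the following strengthening of Theorem A.

**Theorem 1.** *Assume (A1)–(A3) and put $m=\mathbb E(1+|Y|)^{1+\epsilon}$. Fix $g\in\mathcal H$ and $0<\delta<1$. With probability at least $1-\delta$,*

$$D(\hat f)\le 3D(g)+K^2\left[6m\Big(\frac K\sigma\Big)^{\epsilon}+(6m+32c)\Big(\frac Vn\Big)^{1/(q+1)}+\frac{32V\log(1/\delta)}{n}\right].\tag{1}$$

The factor $\sigma^q$ has disappeared, and the confidence term multiplies only $V/n$.

**Theorem 1 implies Theorem A.** Take $g=f_{\mathcal H}$ and note that $\log(2/\delta)\ge\log 2$. If $V\le n$, then $V/n\le(V/n)^{1/(q+1)}\le\Psi$ and $\sigma^{-\epsilon}\le\Psi$, so (1) gives the claim. If $V>n$, then $\Psi>1$, and the claim follows from the trivial bound $D(\hat f)\le4M^2$. ∎

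**Credit for the method.** Applying Markov's inequality to the exponential of an uncentred loss difference is a classical idea. See Barron and Cover [5], Zhang [6], Mehta and Williamson [7], and van Erven et al. [8]. Majorizing an exponential by a polynomial whose mean is known is in the spirit of Catoni [9]. Using one majorant for a whole ball of functions is the usual bracketing idea. The new step is the inequality of Lemma 2, which makes these ideas work for the Huber loss under (A1) alone. No result from the references is used in the proof.

## 3. Proof of Theorem 1

**Normalization.** Divide $Y$, $f^\star$, the members of $\mathcal H$ and $\sigma$ by $K$. Since $\ell_{\sigma/K}(t/K)=\ell_\sigma(t)/K^2$, the estimator becomes $\hat f/K$, and $D$ is divided by $K^2$. Since $K\ge1$, neither $m$ nor $V$ increases, and (A2) still holds. We may therefore assume that all functions take values in $[-\frac12,\frac12]$, that $K=1$, and that $\sigma>1$.

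For $y\in\mathbb R$ and $a,b\in[-\frac12,\frac12]$, define

$$\lambda=\frac1{16V},\qquad w=w(y)=1+|y|,\qquad r=r(y)=\frac{w^{1+\epsilon}}{\sigma^\epsilon},$$

$$Q_y(a,b)=(y-b)^2-(y-a)^2+\tfrac14(a-b)^2 .$$

**Lemma 2.** *For all such $y,a,b$, the number $\xi=\ell(y-b)-\ell(y-a)$ satisfies*

$$e^{\lambda\xi}\le1+\lambda\big[Q_y(a,b)+3r\big].$$

*Proof.* Let $u=\min\{w,\sigma\}$. Then

$$w-u\le r\qquad\text{and}\qquad u^2\le V(1+r).\tag{2}$$

The first bound is trivial if $w\le\sigma$, and otherwise $r=w(w/\sigma)^\epsilon\ge w$. For the second, $u^2\le w^{1+\epsilon}\sigma^{1-\epsilon}=Vr$ if $\epsilon\le1$, while $u^2\le w^2=Vr^{2/(1+\epsilon)}\le V(1+r)$ if $\epsilon>1$.

The number $\ell'(t)/2$ is $t$ clipped to $[-\sigma,\sigma]$. So for $|t|\le w$ we have $|\ell'(t)|\le2u$ and $|\ell'(t)-2t|\le2(w-u)\le2r$. The interval between $y-a$ and $y-b$ lies in $[-w,w]$ and has length $|a-b|\le1$. Integrating over it gives

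$$|\xi|\le2u|a-b|,\qquad \xi\le(y-b)^2-(y-a)^2+2r.\tag{3}$$

Hence $|\lambda\xi|\le2\sigma/(16V)<1$ and, by (2),

$$\lambda\xi^2\le\tfrac14(1+r)(a-b)^2\le\tfrac14(a-b)^2+r.$$

Since $e^s\le1+s+s^2$ for $|s|\le1$, we obtain $e^{\lambda\xi}\le1+\lambda(\xi+\lambda\xi^2)\le1+\lambda[Q_y(a,b)+3r]$. ∎

**Step 1: one majorant for each ball.** Fix $\eta>0$, and let $F\subset\mathcal H$ be a sup-norm $\eta$-net of size $N=\mathcal N(\mathcal H,\eta)$. For $f\in F$ put

$$T_f(x,y)=1+\lambda\big[Q_y(f(x),g(x))+3r(y)+2\eta w(y)\big].$$

On $[-\frac12,\frac12]^2$ we have $|\partial_aQ_y(a,b)|=|2(y-a)+\frac12(a-b)|\le2w$. Lemma 2 therefore gives

$$T_f(x,y)\ge e^{\lambda[\ell(y-g(x))-\ell(y-h(x))]}\quad\text{for every }h\in\mathcal H\text{ with }\|h-f\|_\infty\le\eta.\tag{4}$$

Taking $h=f$ shows that $T_f>0$.

**Step 2: its mean.** The function $Q_y(a,b)$ is affine in $y$, with bounded coefficients. Conditioning on $X$ therefore replaces $Y$ by $f^\star(X)$, and

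$$\mathbb E\,Q_Y(f(X),g(X))=D(g)-D(f)+\tfrac14\mathbb E\big(f(X)-g(X)\big)^2\le\tfrac32D(g)-\tfrac12D(f).$$

Here we used $(f-g)^2\le2(f-f^\star)^2+2(g-f^\star)^2$. Also $\mathbb E\,r(Y)=m\sigma^{-\epsilon}$ and $\mathbb E\,w(Y)\le m$. With $B=3D(g)+6m\sigma^{-\epsilon}+4m\eta$, it follows that

$$\mathbb E\,T_f(X,Y)\le1+\tfrac\lambda2\big(B-D(f)\big)\le e^{\lambda(B-D(f))/2}.$$

**Step 3: Markov's inequality.** By independence, Markov's inequality and a union bound, with probability at least $1-\delta$,

$$\prod_{i=1}^nT_f(X_i,Y_i)\le\frac N\delta\,e^{n\lambda(B-D(f))/2}\qquad\text{for all }f\in F.\tag{5}$$

On this event, choose $f\in F$ with $\|\hat f-f\|_\infty\le\eta$. By (4), the left side of (5) is at least $e^{\lambda[L_n(g)-L_n(\hat f)]}\ge1$. Taking logarithms gives

$$D(f)\le B+\frac{32V\log(N/\delta)}n .$$

Moreover $D(\hat f)\le D(f)+2\eta$, because $|(\hat f-f)(\hat f+f-2f^\star)|\le2\eta$ pointwise. Since $m\ge1$, we conclude that

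$$D(\hat f)\le3D(g)+6m(\sigma^{-\epsilon}+\eta)+\frac{32V}{n}\log\frac{\mathcal N(\mathcal H,\eta)}{\delta}.\tag{6}$$

Take $\eta=(V/n)^{1/(q+1)}$. Then (A2) gives $(V/n)\log\mathcal N(\mathcal H,\eta)\le c\eta$, and (1) follows. ∎

## 4. The resulting rate

Let $\kappa=\max\{1/\epsilon,\,2/(1+\epsilon)\}$, so that $V=\sigma^{\epsilon\kappa}$.

**Corollary 3.** *Assume (A1)–(A3), with $f^\star\in\mathcal H$ and $\sigma^\epsilon=n^{1/(1+q+\kappa)}$. For $0<\delta<1$, with probability at least $1-\delta$,*

$$D(\hat f)\le C\log(2/\delta)\,n^{-1/(1+q+\kappa)},$$

*where $C$ depends only on $M$, $\epsilon$, $m$ and $c$.*

*Proof.* Apply (1) with $g=f^\star$. For this $\sigma$ we have $V/n\le(V/n)^{1/(q+1)}=\sigma^{-\epsilon}=n^{-1/(1+q+\kappa)}$. ∎

In the same notation, the rate obtained in [1, Section 5] is $n^{-1/(1+q+\kappa+q/\epsilon)}$. Corollary 3 is strictly faster for all $\epsilon,q>0$. For example, when $\epsilon=q=1$, the bound on the squared error improves from $n^{-1/4}$ to $n^{-1/3}$. I do not claim that the new rate is optimal.

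## 5. Comparison with the original proof

The proof in [1] shows that empirical Huber excess risks are uniformly close to their expectations, in a relative sense. The proof above shows only that a function far from $f^\star$ is unlikely to fit the sample as well as $g$. This smaller goal removes four parts of the argument.

1. **The population Huber risk.** The Huber excess risk over $f^\star$ can be negative, so the usual Bernstein condition can fail. To repair this, [1] proves a comparison theorem and a variance bound, using tail decompositions and Hölder's inequality. Here the population Huber risk never appears. The pointwise bounds (3) replace both theorems, and the single quantity $r$ controls both the bias and the effect of large responses.

2. **The ratio inequality.** The longest step in [1] applies Bernstein's inequality to a shifted ratio. It then transfers the numerator and denominator from a net to the whole class, and solves an equation for the shift. Here nothing is centred, and Markov's inequality (5) suffices.

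3. **The error decomposition.** The proof in [1] passes through the population Huber minimizer, for which it uses a second deviation estimate. Here $\hat f$ is compared directly with $g$, and the approximation error comes out of the expectation in Step 2.

4. **The Lipschitz constant $2\sigma$ in the covering step.** We discretize the quadratic majorant $Q_y$. Its Lipschitz constant $2(1+|y|)$ has a finite mean that does not depend on $\sigma$. This is why the shorter proof also removes the factor $\sigma^q$.

## References

[1] Y. Feng and Q. Wu, *A statistical learning assessment of Huber regression*, Journal of Approximation Theory 273 (2022). Section numbers refer to arXiv:2009.12755.

[2] J. Fan, Y. Gu and W.-X. Zhou, *How do noise tails impact on deep ReLU networks?*, Annals of Statistics 52 (2024). arXiv:2203.10418.

[3] Y. Ding, R. Li and L. Xue, *New empirical process tools and their applications to robust deep ReLU networks and phase transitions for nonparametric regression*, arXiv:2511.15841.

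[4] Y. Feng and Q. Wu, *Understanding robust machine learning for nonparametric regression with heavy-tailed noise*, arXiv:2510.09888.

[5] A. R. Barron and T. M. Cover, *Minimum complexity density estimation*, IEEE Transactions on Information Theory 37 (1991).

[6] T. Zhang, *Information-theoretic upper and lower bounds for statistical estimation*, IEEE Transactions on Information Theory 52 (2006).

[7] N. A. Mehta and R. C. Williamson, *From stochastic mixability to fast rates*, Advances in Neural Information Processing Systems 27 (2014). arXiv:1406.3781.

[8] T. van Erven, P. D. Grünwald, N. A. Mehta, M. D. Reid and R. C. Williamson, *Fast rates in statistical and online learning*, Journal of Machine Learning Research 16 (2015). arXiv:1507.02592.

[9] O. Catoni, *Challenging the empirical mean and empirical variance: a deviation study*, Annales de l'Institut Henri Poincaré, Probabilités et Statistiques 48 (2012).
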